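\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tK}{\tilde K}
\newcommand{\Gl}{\Gamma(\underline{\alpha}_\ell)}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The Palais--Smale condition for the mean field problem]
{The Palais--Smale condition for the singular mean field problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prescribed Gaussian curvature, Conical singularities, Palais--Smale
condition, Sign-changing potentials, $Q$-curvature.}
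\subjclass[2020]{35J20, 35B44, 53C18, 58E05.}

\begin{document}

\begin{abstract}
We consider the functional associated with the problem of prescribing the Gaussian
curvature $K$ on a compact surface with conical singularities. In the supercritical
range, the validity of the Palais--Smale condition is a long-standing open question,
already for $K\equiv1$ and no singularities. We prove that the condition holds if and
only if the parameter lies outside the critical set of Bartolucci and Tarantello. The
cone angles are arbitrary, and $K$ may change sign across a regular nodal line. The
proof rests on a quantization theorem for sequences which solve the equation only up
to an error in $H^{-1}$.

The same method gives the Palais--Smale condition for the non resonant $Q$-curvature
functional in every even dimension.
\end{abstract}

\maketitle

\section{Problem}\label{sec:problem}

Let $(\Sigma,g)$ be a closed connected surface of unit area. We are concerned with the
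equation
\begin{equation}\label{equation}
-\Delta_g u=\lambda\left(\frac{\tK e^u}{\int_\Sigma \tK e^u\,dV_g}-1\right)
\quad\text{in }\Sigma,\qquad
\tK=K\exp\Big(-4\pi\sum_{j=1}^m\alpha_jG(\cdot,p_j)\Big).
\end{equation}
The data are a number $\lambda>0$, a function $K$, distinct points $p_1,\dots,p_m$
(possibly $m=0$) and orders $\alpha_j>-1$. The Green function $G$ has zero mean and
satisfies $-\Delta_gG(\cdot,p)=\delta_p-1$.

If $g$ has constant curvature and $\lambda=4\pi(\chi(\Sigma)+\sum_j\alpha_j)$, solutions
of \eqref{equation} correspond to conformal metrics with Gaussian curvature $K$ and cone
angle $2\pi(1+\alpha_j)$ at $p_j$. This is Troyanov's problem \cite{Troy}, known on the
sphere as the singular Nirenberg problem. Other values of $\lambda$ arise in
Chern--Simons and Electroweak vortex theory, see \cite{Tarbook}.

The solutions are the critical points of
\begin{equation}\label{functional}
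I_\lambda(u)=\frac12\int_\Sigma|\nabla u|^2dV_g+\lambda\int_\Sigma u\,dV_g
-\lambda\log\int_\Sigma\tK e^u\,dV_g
\end{equation}
on $X=\{u\in H^1(\Sigma):\int_\Sigma\tK e^udV_g>0\}$. Adding a constant to $u$ does not
change $I_\lambda$, and we call $u$ \emph{normalized} if
$\int_\Sigma\tK e^udV_g=\lambda$. We say that $I_\lambda$ satisfies the
\emph{Palais--Smale condition} if every normalized sequence with $I_\lambda(u_n)$
bounded and $I_\lambda'(u_n)\to0$ in $H^{-1}(\Sigma)$ has a subsequence converging in
$H^1(\Sigma)$.

For small $\lambda$ the functional is coercive. For $\lambda>8\pi$ it is unbounded from
below, and solutions have been found by min-max methods: see \cite{ST,DJLW,Djad} for
$m=0$, \cite{BT,BDM,MR} for the singular problem with $K>0$, and \cite{DL,DLR} for
sign-changing $K$. A min-max scheme only provides a Palais--Smale sequence, and it has
not been known whether such a sequence must be bounded. De Marchis and
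L\'opez-Soriano meet this difficulty in \cite[Section 5]{DL}, and it is recorded as an
open problem in \cite{DLR}. The usual way around it is Struwe's monotonicity trick
\cite{Struwe,ST}, or Lucia's deformation lemma \cite{Lucia}. These produce exact
solutions for nearby values of $\lambda$, to which a blow-up analysis is then applied.

For exact solutions the theory is well developed. When $K>0$ it is due to Brezis and
Merle \cite{BM} and Li and Shafrir \cite{LS} in the regular case, and to Bartolucci and
Tarantello \cite{BT} and Bartolucci and Montefusco \cite{BMo} in the singular one.
Sign-changing functions $K$ are treated in \cite{DL,DLR} by the moving plane method of
Chen and Li \cite{CLann}. As for Palais--Smale sequences, the closest works we know are
those of Ohtsuka and Suzuki \cite{OS}, who studied their concentration in the regular
case, and of Malchiodi \cite{Mal}, who proved their boundedness for the $Q$-curvature
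functional under additional assumptions.

\medskip
In this paper we answer the question. Let $S^\pm=\{\pm K>0\}$ and $S^0=\{K=0\}$. We
assume:
\begin{itemize}
\item[(H1)] $K$ is continuous and $S^+\neq\emptyset$;
\item[(H2)] $K$ is of class $C^2$ near $S^0$, and $\nabla K\ne0$ on $S^0$;
\item[(H3)] no $p_j$ lies on $S^0$.
\end{itemize}
Every positive continuous function satisfies these hypotheses. We number the singular
points so that those in $S^+$ are $p_1,\dots,p_\ell$. With $\N=\{1,2,\dots\}$ and
$\N_0=\N\cup\{0\}$, the critical set is
\[
\Gl=\Big\{8\pi k+8\pi\sum_{j\in J}(1+\alpha_j)\ :\ k\in\N_0,\ 
J\subset\{1,\dots,\ell\}\Big\}.
\]
Our main result is the following.

\begin{theorem}\label{thm:PS}
Let $\alpha_1,\dots,\alpha_m>-1$, $\lambda>0$, and assume \textup{(H1), (H2), (H3)}.
Then $I_\lambda$ satisfies the Palais--Smale condition if and only if
$\lambda\notin\Gl$.
\end{theorem}

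In particular, the classical mean field functional ($m=0$, $K\equiv1$) satisfies the
condition exactly when $\lambda\notin8\pi\N$. Theorem \ref{thm:PS} is derived from the
next result, in which nothing is assumed about the energy.

\begin{theorem}\label{thm:quantization}
Under the same hypotheses, let $u_n$ be normalized with $I'_\lambda(u_n)\to0$ in
$H^{-1}(\Sigma)$. Then $\int_\Sigma|\tK|e^{u_n}dV_g$ is bounded and, up to a
subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $u_n$ converges in $H^1(\Sigma)$ to a solution of \eqref{equation};
\item[(ii)] for a finite nonempty set $Z\subset\overline{S^+}$ and some
$\varrho\in L^1(\Sigma)$,
\[
\tK e^{u_n}\weakto\sum_{z\in Z}a_z\delta_z+\varrho,\qquad
|\tK|e^{u_n}\weakto\sum_{z\in Z}a_z\delta_z+|\varrho|.
\]
For each $z\in Z$, either $a_z\in8\pi\N$, or $z=p_j$ with $j\le\ell$ and
\begin{equation}\label{masses}
a_z=8\pi(1+\alpha_j+k-k'),\qquad k,k'\in\N_0,\quad 2k'<1+\alpha_j.
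\end{equation}
\end{itemize}
If $\alpha_1,\dots,\alpha_\ell\le1$, then in case \textup{(ii)} $\varrho=0$ and
$\lambda\in\Gl$.
\end{theorem}

By Theorem \ref{thm:PS}, the classical min-max principle applies directly at every
$\lambda\notin\Gl$. No derivative of $K$ is needed away from $S^0$, so for instance the
existence theorem of \cite{BDM} extends to continuous curvatures.

\begin{corollary}\label{cor:existence}
Let $\Sigma$ be orientable of positive genus, $\alpha_1,\dots,\alpha_m>0$ and
$\lambda\in(0,\infty)\setminus\Gamma(\underline\alpha_m)$. Then \eqref{equation} has a
solution for every positive continuous $K$.
\end{corollary}

The question arises in higher dimension as well, in the work of Djadli and Malchiodi
\cite{DM} and Ndiaye \cite{Ndi} on constant $Q$-curvature metrics. Let $(M,g)$ be closed
and connected, of even dimension $d\ge4$. Let $P_g$ be its critical GJMS operator (the
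Paneitz operator if $d=4$) and $Q_g$ its $Q$-curvature, normalized to be $(d-1)!$ on the
round sphere. Put $k_P=\int_MQ_g\,dV_g$, $\Lambda_d=(d-1)!\,|\mathbb S^d|$ and
\[
J(u)=\frac12\langle P_gu,u\rangle+\int_MQ_gu\,dV_g-\frac{k_P}d\log\int_MKe^{du}dV_g,
\qquad u\in H^{d/2}(M).
\]

\begin{theorem}\label{thm:Q}
Suppose that $\ker P_g$ consists of the constants, that $k_P\notin\Lambda_d\N$, and that
$K$ is positive and continuous. Then every sequence of functions with zero mean such
that $J'(u_n)\to0$ in $H^{-d/2}(M)$ has a subsequence converging in $H^{d/2}(M)$.
\end{theorem}

Let us describe the proofs. A Palais--Smale sequence can be written as $v_n+w_n$, where
$w_n\to0$ in $H^1$ and $v_n$ solves \eqref{equation} with $\tK e^{w_n}$ in place of
$\tK$. The factor $e^{w_n}$ has no pointwise bound, so $\sup+\inf$ inequalities and
moving planes are not available. However, $w_n$ has small mean oscillation at all
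scales, and we work only with averages. We prove quantization by an induction on the
mass, a form of the familiar bubble tree argument. The necks between consecutive scales
carry no mass, because there the averages of $w_n$ vary more slowly than any fixed
multiple of the logarithm of the radius.

When $K$ changes sign, $\int|\tK|e^{u_n}$ is not known to be bounded at the outset. We
compare $u_n$ with its reflection across the nodal line by means of one test function.
This shows that the even part of $\tK e^{u_n}$ is bounded in $L^1$, and a Liouville
theorem for $-\Delta V=x_1e^V$ then gives the full bound.

Finally, if some $\alpha_j>1$, Theorem \ref{thm:quantization} leaves room for a residual
mass and for values \eqref{masses} outside $\Gl$. At this point we use the bound on the
energy. It rules out the residual mass, and a bubble centered at $p_j$ costs as much
energy as one of mass $8\pi(1+\alpha_j)$, whatever its actual mass is.

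\medskip
Section \ref{sec:prelim} contains the notation and two results on entire solutions. In
Section \ref{sec:nodal} we prove the estimate near the nodal line, and in Section
\ref{sec:quant} the local quantization and the bound on the total mass. The results
stated above are proved in Section \ref{sec:proofs}.

\section{Notations and preliminaries}\label{sec:prelim}

We write $B_r(x)$ for a ball, $B_r=B_r(0)$, $\chi_A$ for a characteristic function and
$u_A$ for the mean of $u$ over $A$. We also set $\bar u=u_\Sigma$,
$s_\pm=\max\{\pm s,0\}$ and $T(s)=\min\{s_+,1\}$. Integrable functions are identified
with measures, and volume elements are often omitted. Weak convergence of measures is
tested against compactly supported continuous functions. The constants $c,C>0$ do not
depend on $n$, and subsequences are not relabelled.

\subsection{Logarithmic potentials and mean oscillation}
For a finite signed measure $\mu$ on $\R^d$, $d\ge2$, set
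\[
\LL[\mu](x)=\frac1{2\pi}\int\log\frac{1+|y|}{|x-y|}\,d\mu(y).
\]
We keep the factor $1/2\pi$ in every dimension. If $\mu$ has compact support, the
numerator $1+|y|$ contributes only an additive constant. If $|\mu_n|(\R^d)$ is bounded
and $\mu_n\weakto\sigma$, then $\LL[\mu_n]\to\LL[\sigma]$ in $L^1_{loc}$. Indeed, the
kernel is a continuous function of $y$ with values in $L^1(B_R)$, and it vanishes at
infinity.

Let $[w]_\Omega$ be the BMO seminorm, that is, the supremum of
$\frac1{|B|}\int_B|w-w_B|$ over the balls $B\subset\Omega$. We recall that
\begin{equation}\label{bmo1}
[\LL[\mu]]_{\R^d}\le C|\mu|(\R^d),\qquad [w]_B\le C\|\nabla w\|_{L^d(B)},
\end{equation}
and that, for balls $B'\subset B$ of radii $r'\le r$,
\begin{equation}\label{bmo2}
|w_{B'}-w_B|\le C\big(1+\log(r/r')\big)[w]_B.
\end{equation}
By the John--Nirenberg inequality \cite{JN}, for every $p\ge1$ there is $\eps(p)>0$ such
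that
\begin{equation}\label{bmo3}
[w]_B\le\eps(p)\quad\Longrightarrow\quad\frac1{|B|}\int_Be^{p|w-w_B|}\le2.
\end{equation}
In particular, if $\mu\in L^1$ then $e^{|\LL[\mu]|}\in L^p_{loc}$ for all $p<\infty$, as
in \cite{BM}. We will also use that a function $h$ harmonic in $B_{2r}$ satisfies
$|\nabla h|\le C[h]_{B_{2r}}/r$ in $B_r$.

The mean of $\log|\cdot-y|$ over $B_r(x)$ is $\log\max\{r,|x-y|\}+O(1)$. Hence, for
$r<r'$,
\begin{equation}\label{means}
\LL[\mu]_{B_{r'}(x)}-\LL[\mu]_{B_r(x)}
=-\frac1{2\pi}\int_r^{r'}\mu(B_s(x))\frac{ds}s+O\big(|\mu|(\R^d)\big).
\end{equation}

The next lemma is a truncation estimate of the kind used for equations with measure
data, see \cite{BG}.

\begin{lemma}\label{lem:levels}
Let $\Omega$ be $\Sigma$ or a disc in $\R^2$, and let $u\in H^1(\Omega)$ satisfy
$\int_\Omega|\nabla T(u-t)|^2\le E$ for all $t\in\R$. Then
$\frac1{|\Omega|}\int_\Omega|u-u_\Omega|^2\le C(1+E^3)$, where $C$ does not depend on
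the disc.
\end{lemma}

\begin{proof}
Let $b$ be a median of $u$ and $k\in\N$. Each function $\min\{(u-b)_\pm,k\}$ vanishes on
half of $\Omega$ and has Dirichlet integral at most $kE$. The Sobolev--Poincar\'e
inequality with exponent $6$ gives $|\{|u-b|\ge k\}|\le CE^3k^{-3}|\Omega|$, and the
claim follows.
\end{proof}

\subsection{Entire solutions}
Let $\sigma\in L^1(\R^d)$ and let $Y$ be a Lipschitz vector field such that
$|Y(x)|/|x-y|$ is integrable with respect to $|\sigma|\otimes|\sigma|$. Exchanging $x$
and $y$, as in \cite{SS}, we get
\begin{equation}\label{symm}
\int Y\cdot\nabla\LL[\sigma]\,d\sigma
=-\frac1{4\pi}\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\,d\sigma(x)d\sigma(y).
\end{equation}
We fix $\phi\in C_c^\infty(B_1)$ with $\phi\geq0$ and $\phi=1$ near the origin. The
following Pohozaev type identity is known, see \cite{CL,PT,Xu}. We include its short
proof.

\begin{lemma}\label{lem:mass}
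Let $\beta>-1$. Suppose that $\sigma=\pm|x|^{d\beta}e^V$ belongs to $L^1(\R^d)$ and that
$V-\LL[\sigma]$ is constant. Then the sign is $+$ and $\sigma(\R^d)=4\pi d(1+\beta)$.
\end{lemma}

\begin{proof}
Since $e^V\in L^p_{loc}$ for all $p$, we have $\sigma\in L^q_{loc}$ for some $q>1$. Thus
$V$ is continuous, and it is of class $C^1$ away from the origin. Moreover
$\int|x-y|^{-1}d|\sigma|(y)\le C/|x|$ on bounded sets. So \eqref{symm} applies to
$Y=\phi(x/r)x$. Let $r\to\infty$. After an integration by parts, the left hand side
tends to $-d(1+\beta)\sigma(\R^d)$. By dominated convergence, the right hand side tends
to $-\sigma(\R^d)^2/4\pi$.
\end{proof}

In the next statement the total mass is not assumed to be finite. We write
$V^*(x_1,x_2)=V(-x_1,x_2)$.

\begin{proposition}\label{prop:liouville}
There is no function $V$ on $\R^2$ such that $[V]_{\R^2}<\infty$,
$x_1e^V\in L^1_{loc}$ and
\[
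-\Delta V=x_1e^V,\qquad\int_{\R^2}|x_1|\,|e^V-e^{V^*}|<\infty.
\]
\end{proposition}

\begin{proof}
Suppose that $V$ exists. Locally it is the sum of a harmonic function and of the
potential of an integrable function, so $e^V\in L^p_{loc}$ for all $p$ and $V$ is
smooth. Put $\sigma=x_1e^V$.

\smallskip\noindent
\textbf{Step 1:} $|\sigma|(B_r)\le C\log r$ for large $r$.

The function $W=(V+V^*)/2$ has bounded mean oscillation, and $\Delta W\in L^1(\R^2)$.
Let $\tau_r$ be the restriction of $-\Delta W$ to $\{r/2<|x|<4r\}$. Its total variation
tends to zero as $r\to\infty$. The function $W-\LL[\tau_r]$ is harmonic in that annulus,
so it has uniformly bounded oscillation on $A_r=\{r<|x|<2r\}$. From
\eqref{bmo1}--\eqref{bmo3} we obtain, for large $r$,
\[
\int_{A_r}|x_1|e^W\le Cr^3\exp(W_{B_r})=Cr^3\exp(V_{B_r}).
\]
Now test the equation with a cutoff function supported in
$B_{2r}(2re_1)\subset\{x_1>0\}$ and equal to $1$ on $B_r(2re_1)$. This gives
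$r\int_{B_r(2re_1)}e^V\le C[V]_{\R^2}$. By Jensen's inequality and \eqref{bmo2},
$r^3\exp(V_{B_r})\le C$. Since $e^V\le e^W+|e^V-e^{V^*}|$, we conclude that
$|\sigma|(A_r)\le C$.

\smallskip\noindent
\textbf{Step 2:} Conclusion.

Write $V=\LL[\chi_{B_{2r}}\sigma]+h$. The function $h$ is harmonic in $B_{2r}$, and by
Step 1 $|\nabla h|\le Cr^{-1}\log r$ in $B_r$. Let $Y=\phi(x/r)e_1$. Applying
\eqref{symm} to $\chi_{B_{2r}}\sigma$ we find
$\int Y\cdot\nabla V\,d\sigma=O(r^{-1}\log^2r)$. On the other hand,
\[
\int Y\cdot\nabla V\,d\sigma=\int x_1Y\cdot\nabla e^V
=-\int\phi(x/r)e^V+O(r^{-1}\log r).
\]
Letting $r\to\infty$ gives $\int_{\R^2}e^V=0$, which is absurd.
\end{proof}

\section{An estimate near the nodal line}\label{sec:nodal}

In this section $u_n$ is as in Theorem \ref{thm:quantization}. Thus
\begin{equation}\label{approx}
-\Delta_gu_n=\mu_n-\lambda+f_n,\qquad\mu_n=\tK e^{u_n}dV_g,\qquad\mu_n(\Sigma)=\lambda,
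\end{equation}
where $|\langle f_n,\varphi\rangle|\le o(1)\|\nabla\varphi\|_{2}$. Since $\tK\in L^q$ for
some $q>1$, every $\varphi\in H^1(\Sigma)$ is an admissible test function.

Suppose that $S^0\neq\emptyset$. By (H2) it is a finite union of closed $C^2$ curves.
Let $\delta=\dist(\cdot,S^0)$ and, for a small $\delta_0>0$, put
\[
U=\{\delta<2\delta_0\},\qquad U_0=\{\delta<\delta_0\},\qquad U^+=U\cap S^+,\qquad
U_0^+=U_0\cap S^+.
\]
By (H2) and (H3) we may assume that $\tK$ is of class $C^2$ near $\overline U$. Let
$\iota:U\to U$ be the reflection along the geodesics normal to $S^0$. It is a $C^1$
involution which exchanges the two sides of $S^0$, and
\begin{equation}\label{reflection}
|\iota^*g-g|\le C\delta,\qquad \tK\circ\iota=-\tK\,(1+O(\delta)).
\end{equation}
If $S^0=\emptyset$, all these sets are understood to be empty.

\begin{proposition}\label{prop:nodal}
There is $C>0$ such that, for all $n$ and all $t\in\R$,
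\begin{gather}
\bar u_n\le C,\qquad\|u_n-\bar u_n\|_2\le C,\qquad|\mu_n|(\Sigma\setminus U_0)\le C,
\label{est1}\\
|\mu_n+\iota_*\mu_n|(U_0)\le C,\label{est2}\\
\int_\Sigma|\nabla T(u_n-t)|^2\le C.\label{est3}
\end{gather}
\end{proposition}

\begin{proof}
We drop the index $n$. Let $F_t(s)=e^s(1-T(s-t))$, so that $0\le F_t(s)\le e^s$ and
$|F_t'(s)|\le e^s$. Testing \eqref{approx} with $T(u-t)$ and using $\mu(\Sigma)=\lambda$,
we get
\begin{equation}\label{flux}
\frac12\int_\Sigma|\nabla T(u-t)|^2\le C-\int_\Sigma\tK F_t(u).
\end{equation}
Fix $\psi\in C^2(\Sigma)$ which has the same sign as $K$ everywhere and equals $K$ on $U$.

\smallskip\noindent
\textbf{Step 1:} $\int|\psi|\,d|\mu|\le C$, and \eqref{est1} holds.

Here we follow the integral estimate of \cite[Section 3]{DLR}. For $t\le0$ we have
$F_t\le e$, so the right hand side of \eqref{flux} is bounded. By Lemma
\ref{lem:levels}, $u_-$ minus its mean is bounded in $L^2$. Let
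$\omega=\psi\tK\geq0$. Testing \eqref{approx} with $\psi$ gives
\[
\int\omega e^u=-\int u\,\Delta_g\psi+O(1)\le C+C\|u_+\|_2.
\]
We have $u_+\le(\log(\omega e^u))_++|\log\omega|$ and $\log\omega\in L^2$. Hence
$\|u_+\|_2\le C+(\int\omega e^u)^{1/2}$. Therefore $\int\omega e^u$ and $\|u_+\|_2$ are
both bounded, which proves the claim.

If $S^0=\emptyset$, then \eqref{est3} follows at once from \eqref{flux}. From now on
$S^0\ne\emptyset$. Note that $|\psi|$ is comparable to $\delta$.

\smallskip\noindent
\textbf{Step 2:} $\int_{S^-}\delta^2|\nabla u|^2\le C$.

Test \eqref{approx} with $\varphi=\psi_-^2(u-\bar u)$. Since
$e^u(\bar u-u)\le e^{\bar u}$, we have $\int\varphi\,d\mu\le Ce^{\bar u}\le C$. By
\eqref{est1}, we are left with $\|\psi_-\nabla u\|_2^2\le C+C\|\psi_-\nabla u\|_2$.

\smallskip\noindent
\textbf{Step 3:} With $u^*=u\circ\iota$, we have
$\int_{U_0^+}\tK(e^{u^*}-e^u)_+\le C$.

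On $U^+$ let $v=u^*-u$ and $\theta=T(v)$. Take $\zeta\in C_c^\infty(U)$ with $\zeta=1$
on $U_0$. As $v$ has zero trace on $S^0$, the function $\varphi=\zeta^2\theta$, extended
by zero outside $U^+$, belongs to $H^1(\Sigma)$. We test \eqref{approx} with
$\varphi-\varphi\circ\iota$, which has the same sign as $\tK$ wherever it does not
vanish. By \eqref{reflection},
\[
\int(\varphi-\varphi\circ\iota)\,d\mu\ge c\int_{U_0^+}\tK e^{u^*}\theta .
\]
By \eqref{reflection} and Step 2,
\begin{align*}
\int_\Sigma\nabla u\cdot\nabla(\varphi-\varphi\circ\iota)
&=-\int_{U^+}\nabla v\cdot\nabla\varphi+O(\|\nabla\varphi\|_2)\\
&=-\int_{U^+}\zeta^2|\nabla\theta|^2+\int_{U^+}\Theta(v)\,\Delta_g(\zeta^2)
+O(\|\nabla\varphi\|_2),
\end{align*}
where $\Theta(s)=\int_0^sT$. The integral containing $\Theta$ is bounded, because
$0\le\Theta(v)\le|v|$ and $\|v\|_{L^1(U^+)}\le C\|u-\bar u\|_2$. Hence
\[
\|\zeta\nabla\theta\|_{L^2(U^+)}^2+c\int_{U_0^+}\tK e^{u^*}\theta
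\le C+C\|\zeta\nabla\theta\|_{L^2(U^+)}.
\]
The claim follows, since $(e^{u^*}-e^u)_+=e^{u^*}(1-e^{-v_+})\le e^{u^*}\theta$.

\smallskip\noindent
\textbf{Step 4:} Conclusion.

Let $F$ be any continuous function with $0\le F(s)\le e^s$. By \eqref{reflection} and
the bound $\int\delta\,d|\mu|\le C$ of Step 1,
\begin{equation}\label{fold}
\int_\Sigma\tK F(u)=\int_{U_0^+}\tK\big(F(u)-F(u^*)\big)+O(1),
\end{equation}
uniformly in $F$. For $F(s)=e^s$ the left hand side equals $\lambda$. Together with
Step 3, this gives
\[
\int_{U_0^+}\tK\,|e^u-e^{u^*}|\le C.
\]
On $U_0^+$ the measure $\mu+\iota_*\mu$ has density
$\tK(e^u-e^{u^*})+O(\delta)\tK e^{u^*}$, and it is invariant under $\iota$. This proves
\eqref{est2}. Finally $|F_t(u)-F_t(u^*)|\le|e^u-e^{u^*}|$, so \eqref{flux} and
\eqref{fold} give \eqref{est3}.
\end{proof}

\section{A quantization result and a bound on the total mass}\label{sec:quant}

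\subsection{Local quantization}
In this subsection we work in $\R^d$, $d\ge2$, with general sequences of functions $u_n$
and $H_n$, and we put $\mu_n=H_ne^{u_n}$. We call the sequence \emph{admissible at $y$}
if there is a ball $B$ centered at $y$ with the following properties. The numbers
$|\mu_n|(B)$ are bounded, the functions $w_n=u_n-\LL[\chi_B\mu_n]$ satisfy
\begin{equation}\label{admissible}
\lim_{\rho\to0}\ \limsup_{n\to\infty}\ [w_n]_{B_\rho(y)}=0,
\end{equation}
and $y$ is of one of two types:
\begin{itemize}
\item \emph{regular}: $H_n\to H$ in $C^1(B)$, and either $H(y)\ne0$, or $d=2$ and
$\nabla H(y)\neq0$;
\item \emph{conical}: $H_n=H=\pm|x-y|^{d\alpha}$ for some $\alpha>-1$.
\end{itemize}
These properties persist if $B$ is made smaller. Passing to a subsequence, we assume
that $\mu_n\weakto\sigma$ and $|\mu_n|\weakto\nu$.

\begin{lemma}\label{lem:small}
There is $\eps_0>0$, depending only on $d$ and (in the conical case) on $\alpha$, with
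the following property. If the sequence is admissible at $y$ and $\nu(\{y\})<\eps_0$,
then $\mu_n$ is bounded in $L^q$ near $y$ for some $q>1$ and all large $n$. In
particular $\nu(\{y\})=0$.
\end{lemma}

\begin{proof}
By \eqref{bmo1} and \eqref{admissible}, on a small ball $B'$ centered at $y$ we have
$[u_n]_{B'}\le C\eps_0$ for large $n$. Jensen's inequality on a ball inside $B'$ where
$|H_n|\ge c$, together with \eqref{bmo2}, bounds $(u_n)_{B'}$ from above. If $\eps_0$ is
small, we conclude by \eqref{bmo3} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:limit}
Let the sequence be admissible at every point of an open set, and let $u_n-c_n\to V$ in
$L^1_{loc}$ for some constants $c_n$. Assume that $V-\LL[\chi_B\sigma]$ is bounded near
the center of every small ball $B$. Assume also that at each atom $z$ of $\nu$ we have
$a_z:=\nu(\{z\})=\sigma(\{z\})$, and $a_z\ge4\pi d$ if $z$ is regular. Then, up to a
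subsequence, $e^{c_n}\to\kappa\in[0,\infty)$ and
\begin{equation}\label{structure}
\sigma=\sum_za_z\delta_z+\kappa He^V,\qquad\nu=\sum_za_z\delta_z+\kappa|H|e^V,
\end{equation}
where the sums are locally finite. If $\kappa>0$, every atom is conical and satisfies
$a_z<2\pi d(1+\alpha)$.
\end{lemma}

\begin{proof}
We may assume that $u_n-c_n\to V$ almost everywhere. By Fatou's lemma $\kappa<\infty$
and $\kappa He^V\in L^1_{loc}$. By Lemma \ref{lem:small} the atoms form a locally finite
set, and away from it $\mu_n\to\kappa He^V$ in $L^1_{loc}$. This proves
\eqref{structure}.

Let $\kappa>0$. Near an atom $z$ we have $V=-\frac{a_z}{2\pi}\log|x-z|+V'$, where
$e^{|V'|}\in L^p$ for all $p<\infty$. By H\"older's inequality,
$(|H||x-z|^{-a_z/2\pi})^{3/4}$ is integrable near $z$. This is false at a regular point,
where $a_z/2\pi\ge2d$ and $|H|\ge c|x-z|$ on a cone with vertex $z$. At a conical point,
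$\sigma(\{z\})>0$ forces the sign $+$. Then $V'$ is bounded from below, and the
integrability of $He^V$ gives $a_z<2\pi d(1+\alpha)$.
\end{proof}

Both lemmas are local. They apply on a manifold, with a chart chosen at each point.

\begin{proposition}\label{prop:local}
Let the sequence be admissible at $0$, and let $a=\nu(\{0\})>0$. Then $\sigma(\{0\})=a$.
Moreover, either $a\in4\pi d\,\N$, or the origin is conical,
\begin{equation}\label{second}
a=4\pi d(1+\alpha+k-k')\qquad\text{with }k,k'\in\N_0,\quad2k'<1+\alpha,
\end{equation}
and along a subsequence there are radii $r_n\to0$ such that
\begin{equation}\label{height}
(u_n)_{B_{r_n}}\ge d(1+\alpha)\log\frac1{r_n}-C.
\end{equation}
\end{proposition}

\begin{proof}
The statement is proved first for all regular points, and then for conical points of a
given order $\alpha$. We write the two arguments together.

Fix $\eta\in(0,\min\{1,\eps_0\})$ so small that \eqref{bmo3} with $p=1$ applies to
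$w+\LL[\mu]$ whenever $[w]_B\le\eta$ and $|\mu|(\R^d)\le2\eta$. In the conical case put
$\gamma=2\pi d(1+\alpha)$. The values of $a$ allowed by the statement form a locally
finite set. We also require that none of them, except possibly $\gamma$ itself, lies
within $3\eta$ of $\gamma$.

By Lemma \ref{lem:small}, $a\ge\eps_0>\eta$. Arguing by induction on the integer part
of $a/\eta$, we may assume the result for all admissible sequences of the same type
whose mass is at most $a-\eta$.

\smallskip\noindent
\textbf{Step 1:} Choice of a scale.

Let $\rho_n\to0$ so slowly that $|\mu_n|(B_{\rho_n})$ and $|\mu_n|(B_{\rho_n^2})$ both
tend to $a$. By \eqref{admissible}, $[w_n]_{B_{\rho_n}}\to0$. Choose a ball
$B_{s_n}(x_n)$ of least radius on which $\chi_{B_{\rho_n}}|\mu_n|$ has mass $a-\eta$. In
the conical case we allow only the center $x_n=0$. Then $s_n\le\rho_n^2$ and
$|x_n|\le2\rho_n^2$ for large $n$. Define
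\[
h_n(r)=\begin{cases}|H_n(x_n)|+r|\nabla H_n(x_n)|&\text{in the regular case,}\\
r^{d\alpha}&\text{in the conical case,}\end{cases}
\]
and
\begin{equation}\label{rescale}
\hat u_n(x)=u_n(x_n+s_nx)+\log\big(s_n^dh_n(s_n)\big),\qquad
\hat H_n(x)=\frac{H_n(x_n+s_nx)}{h_n(s_n)}.
\end{equation}
Then $\hat\mu_n=\hat H_ne^{\hat u_n}$ is the image of $\mu_n$ under the change of
variables. In the regular case, a subsequence of $\hat H_n$ converges in $C^1_{loc}$ to
a nonzero affine function $\hat H$, which is constant if $d>2$. In the conical case
$\hat H_n=\hat H=\pm|x|^{d\alpha}$.

The rescaled sequence is admissible at every point of $\R^d$. All points are regular,
except the origin in the conical case. Let $\hat\mu_n\weakto\hat\sigma$ and
$|\hat\mu_n|\weakto\hat\nu$. For suitable constants $c_n$ we have
$\hat u_n-c_n\to V=\LL[\hat\sigma]$ in $L^1_{loc}$, and
\[
a-\eta\le a':=\hat\nu(\R^d)\le a.
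\]

\smallskip\noindent
\textbf{Step 2:} $\hat\sigma=\hat\nu$, and the alternative in the statement holds with
$a'$ in place of $a$.

In the regular case, every atom of $\hat\nu$ has mass at most $a-\eta$, by the
minimality of $s_n$. In the conical case this is true of the atom at the origin, and the
other atoms are regular. So the proposition is known at every atom, and Lemma
\ref{lem:limit} applies.

If $\kappa=0$, then $\hat\sigma=\hat\nu$ is the sum of these atoms and the claim follows.
Note that \eqref{height} for $\hat u_n$ with radii $r_n$ gives \eqref{height} for $u_n$
with radii $s_nr_n$.

Let $\kappa>0$. In the regular case there are no atoms. A nonconstant $\hat H$ is
excluded by Proposition \ref{prop:liouville}, applied after a rigid motion and the
addition of a constant to $V$. Hence $\hat H$ is constant, and Lemma \ref{lem:mass}
gives $\hat\sigma\ge0$ and $a'=4\pi d$.

In the conical case the only possible atom is at the origin, and its mass is less than
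$\gamma$. The numbers \eqref{second} all exceed $\gamma$. So this mass is $4\pi dk'$,
with $k'\in\N_0$ and $2k'<1+\alpha$. We apply Lemma \ref{lem:mass} to
$V+2dk'\log|x|+\log\kappa$, with $\beta=\alpha-2k'$. It gives $\hat\sigma\geq0$ and
\[
a'=4\pi dk'+4\pi d(1+\alpha-2k')=4\pi d(1+\alpha-k').
\]
Since $c_n$ is bounded, \eqref{height} holds with $r_n=s_n$.

In the conical case, $\hat\sigma=\hat\nu\ne0$ also shows that $\mu_n\geq0$. It remains to
prove that $a'=a$. This will give $\sigma(\{0\})=a$ as well, because
$\hat\sigma=\hat\nu$.

\smallskip\noindent
\textbf{Step 3:} An estimate on the neck.

Choose $t_n$ with $t_n/s_n\to\infty$ so slowly that $t_n/\rho_n\to0$ and
$|\mu_n|(B_{Rt_n}(x_n))\to a'$ for every fixed $R\ge1$. For $2t_n\le r\le\rho_n/8$ set
\[
m_n(r)=\mu_n(B_r(x_n)),\qquad A_n(r)=|\mu_n|\big(B_{2r}(x_n)\setminus B_r(x_n)\big).
\]
The set $B_{\rho_n}\setminus B_{t_n}(x_n)$ has $|\mu_n|$-mass at most $\eta+o(1)$. Hence
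$|m_n(r)-a'|\le\eta+o(1)$, uniformly in $r$. We claim that, uniformly in the same range,
\begin{equation}\label{annulus}
c\,A_n(r)\le r^dh_n(r)\exp\big((u_n)_{B_r(x_n)}\big)\le C\,A_n(r).
\end{equation}
Indeed, $[u_n]_{B_{\rho_n}}$ is bounded. On the annulus $B_{2r}(x_n)\setminus B_r(x_n)$
we have $|H_n|\le Ch_n(r)$, and the annulus contains a ball of radius $cr$ on which
$|H_n|\ge ch_n(r)$. So the second inequality follows from Jensen's inequality and
\eqref{bmo2}. For the first one, split $\chi_B\mu_n$ into its restriction to
$\{r/2<|x-x_n|<4r\}$ and a remainder. The restriction has total variation at most
$2\eta$. The potential of the remainder has bounded oscillation on the annulus. Now
apply \eqref{bmo3}.

Combining \eqref{annulus} with \eqref{means}, and with \eqref{bmo2} for $w_n$, we obtain
for $2t_n\le r\le r'\le\rho_n/8$
\begin{equation}\label{neck}
\log\frac{A_n(r')}{A_n(r)}=\log\frac{h_n(r')}{h_n(r)}
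+\int_r^{r'}\Big(d-\frac{m_n(s)}{2\pi}+o(1)\Big)\frac{ds}s+O(1).
\end{equation}

\smallskip\noindent
\textbf{Step 4:} $a'=a$.

We have $a-a'=\lim_n\sum_iA_n(2^it_n)$, where $i\ge1$ and $2^it_n\le\rho_n/8$. By the
choice of $t_n$ and $\rho_n$, the first and the last term of this sum tend to zero.

In the regular case $h_n(r')/h_n(r)\le r'/r$ and $a'\ge4\pi d$. Then \eqref{neck} gives
$A_n(r')\le C(r/r')^{1/2}A_n(r)$, and the sum tends to zero.

In the conical case, the right hand side of \eqref{neck} is
\[
\frac1{2\pi}\int_r^{r'}\big(\gamma-m_n(s)+o(1)\big)\frac{ds}s+O(1).
\]
If $a'\ne\gamma$, the integrand has constant sign and modulus at least $\eta$. The sum is
then bounded by a constant times its first or its last term, and again tends to zero.

Suppose finally that $a'=\gamma<a$. Choose $r_n'$ with $m_n(r_n')=(a+\gamma)/2$. Then
$r_n'/t_n\to\infty$ and $r'_n\le\rho_n^2$. Since $m_n\ge\gamma-o(1)$, for each fixed $i$
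and large $n$ we have $A_n(r_n')\le CA_n(2^{-i}r_n')$, with $C$ independent of $i$. The
total mass is bounded, so summing over $i$ shows that $A_n(r_n')\to0$. For $s\ge r_n'$
we have $m_n(s)\ge(a+\gamma)/2>\gamma$. Thus $A_n$ decays geometrically beyond $r_n'$,
and $\mu_n(B_{\rho_n}\setminus B_{r_n'})\to0$. But this quantity tends to
$(a-\gamma)/2>0$, a contradiction.
\end{proof}

\subsection{The total mass}
We return to the surface $\Sigma$ and to the sequence \eqref{approx}.

\begin{proposition}\label{prop:total}
The sequence $|\mu_n|(\Sigma)$ is bounded.
\end{proposition}

\begin{proof}
There is nothing to prove if $S^0=\emptyset$. Otherwise, suppose that
$|\mu_n|(\Sigma)\to\infty$. Fix a large number $N>\sup_n|\mu_n|(\Sigma\setminus U_0)$,
and let $B_{s_n}(x_n)$ be a geodesic ball of least radius with $|\mu_n|$-mass $N$. Then
$s_n\to0$, and we may assume that $x_n\to x_0\in\overline{U_0}$.

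Take isothermal coordinates in which $g$ is Euclidean at $x_0$, and write
$\tK dV_g=H\,dx$. The function $H$ is of class $C^2$, and either $H(x_0)\neq0$ or
$\nabla H(x_0)\ne0$. Rescale as in \eqref{rescale}, so that $\hat H_n$ tends to a nonzero
affine function $\hat H$. By the minimality of $s_n$ the measures $|\hat\mu_n|$ are
locally bounded, and their limit satisfies $\hat\nu(B_3)\ge N$.

The estimate \eqref{est3} is conformally invariant. Hence Lemma \ref{lem:levels} gives
$[\hat u_n]_{B_R}\le C_0$ for every $R$ and large $n$, with $C_0$ independent of $R$ and
$N$. On $B_{2R}$, by \eqref{approx}, $\hat u_n$ is the sum of
$\LL[\chi_{B_{2R}}\hat\mu_n]$, of a function tending to zero in $H_0^1(B_{2R})$, and of a
harmonic function. The latter has bounded mean oscillation, hence bounded gradient on
$B_R$. Therefore the rescaled sequence is admissible and regular at every point. Along a
subsequence $\hat u_n-c_n\to V$ in $L^1_{loc}$, where
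\[
-\Delta V=\hat\sigma,\qquad[V]_{\R^2}\le C_0.
\]
By Proposition \ref{prop:local}, Lemma \ref{lem:limit} applies.

If $\kappa=0$, or if $\kappa>0$ and $\hat H$ is constant, then $\hat\sigma=\pm\hat\nu$.
Testing the equation for $V$ with a fixed cutoff function gives
$N\le\hat\nu(B_3)\le CC_0$. This is false if $N$ was chosen large enough.

In the remaining case $\hat\sigma=\kappa\hat He^V$, with $\kappa>0$ and $\hat H$
nonconstant. Then $|H(x_n)|=O(s_n)$, so $x_0\in S^0$ and $\delta(x_n)=O(s_n)$. After
rescaling, $\iota$ converges locally uniformly to the Euclidean reflection $\hat\iota$
across the line $\{\hat H=0\}$. By \eqref{est2} and the lower semicontinuity of the
total variation, $\hat\sigma+\hat\iota_*\hat\sigma$ is a finite measure. This
contradicts Proposition \ref{prop:liouville}.
\end{proof}

\section{Proofs of Theorems \ref{thm:PS}, \ref{thm:quantization} and \ref{thm:Q}}
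\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:quantization}]
By Proposition \ref{prop:total} we may assume that $\mu_n\weakto\sigma$ and
$|\mu_n|\weakto\nu$. From \eqref{approx},
\begin{equation}\label{green}
u_n=\bar u_n+w_n+\int_\Sigma G(\cdot,y)\,d\mu_n(y),\qquad w_n\to0\text{ in }H^1(\Sigma).
\end{equation}
Hence $u_n-\bar u_n\to V=\int G(\cdot,y)\,d\sigma(y)$ in $L^1$.

In isothermal coordinates centered at any given point we can write
$\tK dV_g=He^hdx$, where $h$ is continuous and $H$ is $\pm1$, $\pm|x|^{2\alpha_j}$ or, at
a point of $S^0$, $K$ itself. The function $G(x,y)+\frac1{2\pi}\log|x-y|$ is continuous.
So \eqref{green} and \eqref{bmo1} show that $u_n+h$ is admissible at that point.
Proposition \ref{prop:local} and Lemma \ref{lem:limit} now give the limits in (ii), with
a possibly empty set $Z$, and with
\begin{equation}\label{residual}
\varrho=\kappa\tK e^V,\qquad\kappa=\lim_ne^{\bar u_n}.
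\end{equation}
Since the atoms of $\sigma$ are positive, $Z\subset\overline{S^+}$.

If $Z=\emptyset$, then $\kappa>0$, because $\sigma(\Sigma)=\lambda$. By Lemma
\ref{lem:small}, $\mu_n$ is bounded in $L^q$ for some $q>1$, hence precompact in
$H^{-1}$. So (i) follows from \eqref{green}.

Finally, let $Z\ne\emptyset$ and $\alpha_1,\dots,\alpha_\ell\le1$. Then $k'=0$ in
\eqref{masses}, and an atom at $p_j$ has mass at least $4\pi(1+\alpha_j)$. By Lemma
\ref{lem:limit}, $\kappa=0$. Thus $\lambda=\sum_za_z\in\Gl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
\textbf{Step 1:} If the Palais--Smale condition fails, then $\lambda\in\Gl$.

Let $u_n$ be a normalized Palais--Smale sequence with no convergent subsequence. We are
in case (ii) of Theorem \ref{thm:quantization}. With $L_n=-\bar u_n$, the upper bound on
the energy reads
\begin{equation}\label{energy}
\frac12\int_\Sigma|\nabla u_n|^2\le\lambda L_n+C.
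\end{equation}
If a subsequence of $L_n$ were bounded, $u_n$ would be bounded in $H^1$ along it. By the
Moser--Trudinger inequality $\mu_n$ would be bounded in some $L^q$, $q>1$, contrary to
$Z\neq\emptyset$. So $L_n\to+\infty$, and \eqref{residual} gives $\lambda=\sum_za_z$.

Let $J$ be the set of $j\le\ell$ such that $p_j\in Z$ and $a_{p_j}\notin8\pi\N$. By
\eqref{masses},
\begin{equation}\label{integer}
\lambda-8\pi\sum_{j\in J}(1+\alpha_j)\in8\pi\Z.
\end{equation}
We have to show that this number is nonnegative. Around the points $p_j$, $j\in J$, take
disjoint isothermal discs, each identified with $B_1$. Along a subsequence,
\eqref{height} holds in each of them. Fix $j\in J$ and let $T_n=\log(1/r_n)$. By
\eqref{est1}, $(u_n)_{B_1}=-L_n+O(1)$. Hence
\[
2(1+\alpha_j)T_n+L_n-C\le(u_n)_{B_{r_n}}-(u_n)_{B_1}
\le\Big(\frac{T_n}{2\pi}\int_{B_1}|\nabla u_n|^2\Big)^{1/2}.
\]
The last inequality holds, by Cauchy--Schwarz, for the means over the circles of radii
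$sr_n$ and $s$; one then integrates with respect to $2s\,ds$ on $(0,1)$. Using
$(A+B)^2\ge4AB$, we obtain for large $n$
\[
\frac12\int_{B_1}|\nabla u_n|^2\ge\frac{\pi\big(2(1+\alpha_j)T_n+L_n-C\big)^2}{T_n}
\ge8\pi(1+\alpha_j)(L_n-C).
\]
Sum over $j\in J$, compare with \eqref{energy} and divide by $L_n$. In the limit,
$\lambda\ge8\pi\sum_{j\in J}(1+\alpha_j)$. By \eqref{integer}, $\lambda\in\Gl$.

\smallskip\noindent
\textbf{Step 2:} If $\lambda\in\Gl$, the Palais--Smale condition fails.

We glue standard bubbles. Choose distinct points $q_1,\dots,q_N\in S^+$ such that
$\lambda=8\pi\sum_i\theta_i$, where $\theta_i=1+\alpha_j$ if $q_i=p_j$, and $\theta_i=1$
if $q_i$ is not a singular point. Let $\Phi=8\pi\sum_i\theta_iG(\cdot,q_i)$. In small
disjoint isothermal charts centered at the points $q_i$,
\[
\tK e^\Phi dV_g=k_i(x)|x|^{-2\theta_i-2}dx,
\]
with $k_i$ positive and continuous. Let $\zeta_i$ be a cutoff function supported in the
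$i$-th chart and equal to $1$ on a disc $D_i$ centered at $q_i$. For small $\tau>0$,
define $\eps_i$ by $8\theta_i^2\eps_i^{2\theta_i}=\tau k_i(0)$, and put
\[
b_i(x)=\frac{8\theta_i^2\eps_i^{2\theta_i}|x|^{2\theta_i-2}}
{(\eps_i^{2\theta_i}+|x|^{2\theta_i})^2},\qquad\text{so that}\quad
\int_{D_i}b_i\,dx=8\pi\theta_i+O(\tau).
\]
Choose $s_i\in\R$ so that $e_i=e^{s_i}k_i/k_i(0)-1$ satisfies $\int_{D_i}e_ib_i\,dx=0$.
As $\tau\to0$, we have $s_i\to0$ and $\int_{D_i}e_i^2b_i\,dx\to0$. Set
\[
u_\tau=\log\tau+\Phi+\sum_i\zeta_i\Big(s_i-2\log\big(1+\eps_i^{2\theta_i}
|x|^{-2\theta_i}\big)\Big).
\]
On $D_i$ this function equals $-2\log(\eps_i^{2\theta_i}+|x|^{2\theta_i})$ plus a
constant and a fixed smooth function. Therefore $\bar u_\tau=\log\tau+O(1)$, and
\begin{equation}\label{testenergy}
\frac12\int_\Sigma|\nabla u_\tau|^2=\sum_i16\pi\theta_i^2\log\frac1{\eps_i}+O(1)
=\lambda\log\frac1\tau+O(1).
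\end{equation}
Moreover, on $D_i$,
\[
(-\Delta_gu_\tau+\lambda)\,dV_g=b_i\,dx,\qquad\tK e^{u_\tau}dV_g=(1+e_i)b_i\,dx.
\]
Outside the discs, $-\Delta_gu_\tau+\lambda\to0$ uniformly and $e^{u_\tau}=O(\tau)$. It
follows that $\int_\Sigma\tK e^{u_\tau}=\lambda+O(\tau)$. So $u_\tau\in X$, and
$I_\lambda(u_\tau)$ is bounded.

Let $\varphi\in H^1(\Sigma)$. Applying \eqref{bmo1}--\eqref{bmo3} on the discs of radii
$2^k\eps_i$, we find
$\int_{D_i}|\varphi-\varphi_{B_{\eps_i}}|^2b_i\,dx\le C\|\nabla\varphi\|_2^2$. Hence
\[
\Big|\int_{D_i}e_ib_i\varphi\,dx\Big|
=\Big|\int_{D_i}e_ib_i(\varphi-\varphi_{B_{\eps_i}})\,dx\Big|
\le o(1)\|\nabla\varphi\|_2.
\]
This shows that $-\Delta_gu_\tau+\lambda-\tK e^{u_\tau}\to0$ in $H^{-1}$. The latter
distribution differs from $I_\lambda'(u_\tau)$ by $O(\tau)\tK e^{u_\tau}$, whose norm is
at most $C\tau(1+\|\nabla u_\tau\|_2)=o(1)$. After normalization we obtain a
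Palais--Smale sequence, which is unbounded by \eqref{testenergy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:existence}]
For $\lambda<8\pi$ there is a minimizer, by the Moser--Trudinger inequality. Let
$\lambda>8\pi$ and let $I^1_\lambda$ be the functional with $K\equiv1$, so that
$|I_\lambda-I^1_\lambda|\le C$. The barycenter construction of \cite{BDM} provides a
compact space $\mathcal C$ and $L_0>0$ with the following property: for every $L>L_0$
there is a continuous map $\mathcal C\to\{I^1_\lambda\le-L\}$ which is not
null-homotopic in $\{I_\lambda^1\le-L_0\}$. Take $L>L_0+2C$. On the image of this map
$I_\lambda\le-L+C$, while on every extension of it to the cone over $\mathcal C$ the
maximum of $I_\lambda$ is at least $-L_0-C$. By Theorem \ref{thm:PS} and the min-max
principle, the infimum of these maxima is a critical value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
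The case $k_P=0$ is linear, so let $k_P\ne0$. The operator $P_g$ is self-adjoint with
principal symbol $|\xi|_g^d$. Its Green function therefore has the form
\[
G_P(x,y)=\frac2{\Lambda_d}\log\frac1{\dist(x,y)}+E(x,y),
\]
with $E$ continuous on $M\times M$. Indeed, near the diagonal $E$ is the kernel of a
pseudodifferential operator of order $-d-1$. Put
\[
\mu_n=\frac{4\pi d\,k_P}{\Lambda_d}\,\frac{Ke^{du_n}}{\int_MKe^{du_n}dV_g}\,dV_g
=\pm Ke^{v_n}dV_g,\qquad v_n=du_n+c_n,
\]
where $c_n\in\R$. These measures have a fixed sign and a fixed total mass. Since
$J'(u_n)\to0$,
\begin{equation}\label{greenQ}
v_n=c_n+h+w_n+\frac{\Lambda_d}{4\pi}\int_MG_P(\cdot,y)\,d\mu_n(y),
\end{equation}
where $h$ is a fixed smooth function and $w_n\to0$ in $H^{d/2}(M)\subset W^{1,d}(M)$.

In normal coordinates centered at any point, $\log(\dist(x,y)/|x-y|)$ is bounded, is
continuous off the diagonal, and tends to zero as $x,y\to0$. Absorb the continuous
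density of $K\,dV_g$ into $v_n$. By \eqref{bmo1} and \eqref{greenQ}, the resulting
sequence is admissible and regular at that point, with $H=\pm1$. So Proposition
\ref{prop:local} and Lemma \ref{lem:limit} apply.

If the limit of $|\mu_n|$ has an atom, then $\kappa=0$ and $\mu_n(M)\in4\pi d\,\N$. This
means that $k_P\in\Lambda_d\N$, which is excluded. Hence, by Lemma \ref{lem:small},
$\mu_n$ is bounded in $L^q(M)$ for some $q>1$, and so it is precompact in
$H^{-d/2}(M)$. By \eqref{greenQ}, a subsequence of $u_n$ converges in $H^{d/2}(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDM} D. Bartolucci, F. De Marchis, A. Malchiodi, \emph{Supercritical conformal
metrics on surfaces with conical singularities}, Int. Math. Res. Not. (2011), 5625--5643.

\bibitem{BMo} D. Bartolucci, E. Montefusco, \emph{Blow-up analysis, existence and
qualitative properties of solutions for the two-dimensional Emden--Fowler equation with
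singular potential}, Math. Methods Appl. Sci. 30 (2007), 2309--2327.

\bibitem{BT} D. Bartolucci, G. Tarantello, \emph{Liouville type equations with singular
data and their applications to periodic multivortices for the electroweak theory},
Comm. Math. Phys. 229 (2002), 3--47.

\bibitem{BG} L. Boccardo, T. Gallou\"et, \emph{Non-linear elliptic and parabolic
equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for
solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential
Equations 16 (1991), 1223--1253.

\bibitem{CL} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear
elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{CLann} W. Chen, C. Li, \emph{A priori estimates for prescribing scalar
curvature equations}, Ann. of Math. 145 (1997), 547--564.

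\bibitem{DL} F. De Marchis, R. L\'opez-Soriano, \emph{Existence and non existence
results for the singular Nirenberg problem}, Calc. Var. Partial Differential Equations
55 (2016), Art. 36.

\bibitem{DLR} F. De Marchis, R. L\'opez-Soriano, D. Ruiz, \emph{Compactness, existence
and multiplicity for the singular mean field problem with sign-changing potentials},
J. Math. Pures Appl. 115 (2018), 237--267.

\bibitem{DJLW} W. Ding, J. Jost, J. Li, G. Wang, \emph{Existence results for mean field
equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 653--666.

\bibitem{Djad} Z. Djadli, \emph{Existence result for the mean field problem on Riemann
surfaces of all genuses}, Commun. Contemp. Math. 10 (2008), 205--220.

\bibitem{DM} Z. Djadli, A. Malchiodi, \emph{Existence of conformal metrics with constant
$Q$-curvature}, Ann. of Math. 168 (2008), 813--858.

\bibitem{JN} F. John, L. Nirenberg, \emph{On functions of bounded mean oscillation},
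Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{LS} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of
$-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{Lucia} M. Lucia, \emph{A deformation lemma with an application to a mean field
equation}, Topol. Methods Nonlinear Anal. 30 (2007), 113--138.

\bibitem{Mal} A. Malchiodi, \emph{Compactness of solutions to some geometric
fourth-order equations}, J. Reine Angew. Math. 594 (2006), 137--174.

\bibitem{MR} A. Malchiodi, D. Ruiz, \emph{New improved Moser--Trudinger inequalities and
singular Liouville equations on compact surfaces}, Geom. Funct. Anal. 21 (2011),
1196--1217.

\bibitem{Ndi} C. B. Ndiaye, \emph{Constant $Q$-curvature metrics in arbitrary
dimension}, J. Funct. Anal. 251 (2007), 1--58.

\bibitem{OS} H. Ohtsuka, T. Suzuki, \emph{Palais--Smale sequence relative to the
Trudinger--Moser inequality}, Calc. Var. Partial Differential Equations 17 (2003),
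235--255.

\bibitem{PT} J. Prajapat, G. Tarantello, \emph{On a class of elliptic problems in
$\R^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001),
967--985.

\bibitem{SS} T. Senba, T. Suzuki, \emph{Chemotactic collapse in a parabolic-elliptic
system of mathematical biology}, Adv. Differential Equations 6 (2001), 21--50.

\bibitem{Struwe} M. Struwe, \emph{The existence of surfaces of constant mean curvature
with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{ST} M. Struwe, G. Tarantello, \emph{On multivortex solutions in Chern--Simons
gauge theory}, Boll. Unione Mat. Ital. Sez. B (8) 1 (1998), 109--121.

\bibitem{Tarbook} G. Tarantello, \emph{Selfdual Gauge Field Vortices: An Analytical
Approach}, Birkh\"auser, Boston, 2008.

\bibitem{Troy} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical
singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

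\bibitem{Xu} X. Xu, \emph{Uniqueness and non-existence theorems for conformally
invariant equations}, J. Funct. Anal. 222 (2005), 1--28.

\end{thebibliography}

\end{document}
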